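\documentclass{amsart}
\usepackage{amsmath,amssymb,esint,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Uniqueness of one-sided minimizers]{Uniqueness of one-sided global minimizers for one-phase cones with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_0$ be a singular $1$-homogeneous minimizer of the Alt--Caffarelli functional. We show that, up to dilation, exactly one nontrivial global minimizer lies on each side of $U_0$ in two situations: when $U_0$ is a cylinder over any minimizing cone with an isolated singularity, and when $U_0$ has an arbitrary singular set and is strictly minimizing at its nonzero singular points.
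\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We study nonnegative minimizers of the functional
\begin{equation}
J(u)=\int\big(|\nabla u|^2+\chi_{\{u>0\}}\big)\,dx
\end{equation}
of Alt and Caffarelli \cite{AC}. A minimizer is harmonic in $\Omega_u:=\{u>0\}$. Its free boundary $F(u):=\p\Omega_u$ is analytic, and $|\nabla u|=1$ on it, outside a closed set $\Sing(u)$. Singularities are modelled on \emph{minimizing cones}, that is, $1$-homogeneous global minimizers. Singular cones exist in dimension $7$ \cite{DJ}. There are none in dimension at most $4$ \cite{CJK,JS}, and the recent preprint \cite{O} excludes dimensions $5$ and $6$.

Let $U_0$ be a singular minimizing cone in $\R^n$, and write $u^\lambda(x):=\lambda u(x/\lambda)$. For $\Sing(U_0)=\{0\}$, De Silva, Jerison and Shahgholian \cite[Theorem 1.1]{DJS} found global minimizers $\underline U\le U_0\le\bar U$, with analytic free boundaries at distance $1$ from the origin, whose dilations foliate the two sides of $U_0$. We call them the \emph{leaves}. The same theorem says that the dilations of the leaves are the only nontrivial global minimizers on one side of $U_0$.

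Edelen, Spolaor and Velichkov \cite[Theorem 1.4]{ESV} constructed leaves for every minimizing cone. They conjectured that the uniqueness statement also holds in this generality \cite[Remark 1.5]{ESV}. To our knowledge it has not been proved for any cone with a non-isolated singularity.

\subsection{Main result}
Let $\mathrm{II}$ be the second fundamental form of $F(U_0)$, with $|\mathrm{II}|=\infty$ at singular points. The regularity scale
$$\rho(x):=\inf_{z\in F(U_0)}\big(|x-z|+|\mathrm{II}(z)|^{-1}\big)$$
is $1$-Lipschitz and vanishes exactly on $\Sing(U_0)$. We say that $U_0$ is \emph{strictly minimizing at} $z$ if there are a neighborhood $N$ of $z$ and $c>0$ such that
\begin{equation}\label{S}
J(v)-J(U_0)\ge c\int\Big(\frac{|v-U_0|}{\rho+|v-U_0|}\Big)^2dx
\end{equation}
for all Lipschitz $v\ge0$ with $v-U_0$ compactly supported in $N$.

\begin{thm}\label{main}
Let $U_0$ be a singular minimizing cone in $\R^n$ with leaves $\underline U,\bar U$. Assume one of the following.
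\begin{enumerate}[(a)]
\item $U_0(x,y)=Z(x)$ for $(x,y)\in\R^m\times\R^k$, where $Z$ is any minimizing cone in $\R^m$ with $\Sing(Z)=\{0\}$.
\item $U_0$ is strictly minimizing at each point of $\Sing(U_0)\setminus\{0\}$.
\end{enumerate}
Let $V$ be a global minimizer different from $0$ and from $U_0$. If $V\ge U_0$, then $V=\bar U^\lambda$ for some $\lambda>0$. If $V\le U_0$, then $V=\underline U^\lambda$ for some $\lambda>0$.
\end{thm}

In particular $V$ has an analytic free boundary and is invariant under every orthogonal symmetry of $U_0$. Each of (a) and (b) contains the case $\Sing(U_0)=\{0\}$. In case (a), $V$ is independent of $y$. We assume there neither strict stability nor strict minimality of $Z$, and this case covers all minimizing cones known to us (see \cite{DJ,FTW,CV}). In case (b) nothing is assumed at the origin, or about the structure of the singular set.

The full conjecture remains open. Theorem \ref{main} does not cover cones that are not of the form (a) and fail \eqref{S} at a nonzero singular point.

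\subsection{Further background}
For area-minimizing hypercones, the foliation and its uniqueness are due to Hardt and Simon \cite{HS} when the singularity is isolated. Wang \cite{Wa} proved existence for all cones. Following Simon \cite{S1}, Edelen and Sz\'ekelyhidi \cite{ES} proved uniqueness for cylinders over strictly stable, strictly minimizing regular cones. Niu \cite{N} showed that, for regular hypercones, these two conditions together are equivalent to a weighted inequality of which \eqref{S} is the counterpart.

We borrow several ideas. Barriers built from leaves with a varying parameter are used in \cite{ES}. The correctors of Section 5 follow the perturbed test function method of Evans \cite{E}. The iteration in Lemma \ref{ratio} is inspired by the proof of the boundary Harnack principle in \cite{DS}. Regularity scales were brought to the one-phase problem in \cite{FY}.

\subsection{Organization of the paper}
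Section 2 lists the facts about minimizers that we need. In Section 3 we deduce Theorem \ref{main} from two propositions, one for each case. They are proved in Sections 4 and 5, which are independent of each other. The Appendix contains the proof of a technical lemma on ordered minimizers.

\section{Preliminaries}

Let $\M$ be the set of nonconstant global minimizers in $\R^n$. For $u\in\M$ put $\hat u:=u-\dist(\cdot,\Omega_u)$. On the regular part of $F(u)$ let $\nu=\nabla u$ and $H=-u_{\nu\nu}$. A \emph{Jacobi field} is a harmonic function $f$ in $\Omega_u$ with $\p_\nu f+Hf=0$ on the regular part. We write $a\sim b$ if $C^{-1}b\le a\le Cb$. The following facts are known.

\begin{enumerate}[(P1)]
\item If $u\in\M$, then $|\nabla u|\le1$, $H\ge0$ and $\Omega_u$ is connected \cite[Section 2]{ESV}. Also $u\ge c\dist(\cdot,\{u=0\})$. For $x\in\overline{\Omega_u}$ we have $\sup_{B_r(x)}u\ge2c_0r$ and $|\{0<u<\theta r\}\cap B_r(x)|\le C\theta r^n$, with dimensional constants \cite{AC,Ve}.
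\item A sequence in $\M$ whose free boundaries meet a fixed ball subconverges to an element of $\M$, locally uniformly and in $H^1_{loc}$. The positivity sets converge in $L^1_{loc}$. They and the free boundaries converge locally in the Hausdorff distance, and the convergence is smooth near regular points of the limit \cite{AC,Ve}.
\item If $u\le v$ are distinct elements of $\M$, then $\hat u<\hat v$ everywhere \cite[Corollary 1.2]{ESV}.
\item If $u,v\in\M$ and $u\le v$ near $\p B_1$, then $u\le v$ in $B_1$ \cite[Proposition 2.3]{DJS}.
\item For $u\in\M$ and compactly supported Lipschitz $\zeta$, we have $\|\zeta\|_{L^{2n/(n-2)}(\Omega_u)}\le C\|\nabla\zeta\|_{L^2(\Omega_u)}$. For a positive Jacobi field $f$ and a ball $B$ centered in $\overline{\Omega_u}$, we have $\inf_{B\cap\Omega_u}f\ge c\fint_{B\cap\Omega_u}\min\{f,1\}$ \cite[Corollary 4.2, Theorem 5.2]{ESV}. (The truncation is a Neumann supersolution, and it is in $H^1_{loc}$ because $\Sing(u)$ has zero capacity.)
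\end{enumerate}

Write $\Omega_0:=\Omega_{U_0}$ and fix $p\in\Omega_0\cap\p B_1$. We call $V\in\M\setminus\{U_0\}$ \emph{one-sided} if $V\ge U_0$ or $V\le U_0$. For such $V$ set
$$w=w_V:=|\hat V-\hat U_0|>0,\qquad\Omega^*:=\Omega_0\cup\Omega_V.$$
When $\dist(x,F(U_0))\le r$, we measure $w$ at scale $r$ by
$$A(x,r):=\min\{w(q):q\in\bar B_{2r}(x),\ U_0(q)\ge c_0r\},\qquad e(x,r):=A(x,r)/r.$$
Finally, let
$$Q(f,\zeta):=\int_{\Omega_0}\nabla f\cdot\nabla\zeta-\int_{F(U_0)}Hf\zeta,\qquad\|\zeta\|^2:=\int_{\Omega_0}\Big(|\nabla\zeta|^2+\frac{\zeta^2}{\rho^2}\Big).$$
The next lemma is proved in the Appendix. Its constants do not depend on $V$, except in (v).

\begin{lem}\label{basic}
Let $V$ be one-sided.
\begin{enumerate}[(i)]
\item For each $\eps>0$ there is $\delta>0$ such that, if $\dist(x,F(U_0))\le r/\eps$ and $w(x)\le\delta r$, then $w\le\eps r$ in $B_{r/\eps}(x)$.
\item There is $\eps_1>0$ with the following property. Let $x\in\overline{\Omega^*}$, $r\le\rho(x)$ and $w(x)\le\eps_1r$. Then in $B=B_{\eps_1r}(x)$ both free boundaries are regular, with scale-invariant bounds, and $w\sim w(x)$, $|\nabla w|\le Cw(x)/r$. For $\zeta$ supported in $B$,
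$$|Q(w,\zeta)|\le C\Big(\frac{w(x)}r\Big)^{3/2}r^{n/2}\Big(\int_{\Omega_0}|\nabla\zeta|^2+\frac{\zeta^2}{r^2}\Big)^{1/2}.$$
\item If $U_0(q),U_0(q')\ge r/K$ and $|q-q'|\le Kr$, then $w(q')\le C_Kw(q)$.
\item If $\dist(x,F(U_0))\le r\le R$, then $e(x,r)\ge c\min\{1,(R/r)^{1/2}e(x,R)\}$.
\item $w(x)=o(|x|)$ at infinity, and $w(x)\ge c|x|^{-C}$ on $\overline{\Omega_V}\setminus B_1$.
\end{enumerate}
\end{lem}

\section{The proof of Theorem \ref{main}}

\subsection{Strictly minimizing cones}
Case (b) follows from the next proposition, proved in Section 4.

\begin{prop}\label{strict}
Assume (b). Let $V_j,V_j'\to U_0$ be one-sided minimizers, all on the same side, and put $w_j=w_{V_j}$, $w_j'=w_{V_j'}$.
\begin{enumerate}[(i)]
\item A subsequence of $w_j/w_j(p)$ converges, in $L^2_{loc}(\overline{\Omega_0}\setminus\{0\})$ and locally uniformly on $\overline{\Omega_0}\setminus\Sing(U_0)$, to
$$(a|x|^{-\gamma_-}+b|x|^{-\gamma_+})\,\varphi(x/|x|),\qquad a,b\ge0,\quad a+b=1.$$
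Here $\gamma_\pm\ge0$ and $\varphi>0$ depend only on $U_0$ and $p$.
\item If $w_j'(p)/w_j(p)\to\kappa\in(1,\infty)$, then $V_j$ lies between $U_0$ and $V_j'$ in $B_1$ for large $j$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} in case (b)]
Let $U$ be the leaf on the side of $V$. By Lemma \ref{basic}(v), $V_j:=V^{1/j}\to U_0$, and we can choose $\lambda_j\to0$ with $w_{U^{\lambda_j}}(p)=w_{V_j}(p)$. By Proposition \ref{strict}(i), along a subsequence,
$$w_{U^{\theta\lambda_j}}(p)/w_{V_j}(p)\to a\theta^{1+\gamma_-}+b\theta^{1+\gamma_+}\qquad\text{for all }\theta>0.$$
The limit is greater than $1$ for $\theta>1$ and less than $1$ for $\theta<1$. Fix $\theta>1$. By Proposition \ref{strict}(ii), for large $j$ the function $V$ lies between $U^{j\lambda_j/\theta}$ and $U^{\theta j\lambda_j}$ in $B_j$. As $V\ne0,U_0$, the numbers $j\lambda_j$ subconverge to some $\lambda\in(0,\infty)$. Letting $j\to\infty$ and then $\theta\to1$ gives $V=U^\lambda$.
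\end{proof}

\subsection{Cylinders}\label{cyl}
Assume (a) with $k\ge1$, and write $X=(x,y)$. We call $S:=\{x=0\}$ the \emph{axis}. Let $U=U(x)$ be the leaf of $Z$ on the side of $V$. It suffices to show that $V$ is a dilation of $U$, since this then applies to the leaf of $U_0$ too. Put $\iota=1$ if $V\ge U_0$ and $\iota=-1$ otherwise.

By \cite[Theorem 1.1(iii)]{DJS}, at infinity in $\Omega_U\cap\Omega_Z$,
$$|U-Z|(\xi)=(a+b\log|\xi|)\,\Phi(\xi)\,(1+O(|\xi|^{-\alpha})),\qquad\Phi(\xi)=|\xi|^{-\gamma}\varphi(\xi/|\xi|).$$
Here $(a,b)\neq(0,0)$, $0<\alpha<1$, $0<\gamma<m-2$, and $b=0$ unless $\gamma=(m-2)/2$. The function $\varphi$ is smooth and positive up to the boundary. By interpolation with \cite[Proposition 5.1]{DJS}, the expansion may be differentiated twice after decreasing $\alpha$. The Jacobi field $\phi:=\iota(U-\xi\cdot\nabla U)$ is positive on $\overline{\Omega_U}$ \cite[Theorem 1.4]{ESV}. From the expansion and the Schauder estimates for $\phi$ we obtain, on $\overline{\Omega_U}$,
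$$\phi\sim|\hat U-\hat Z|,\qquad\nabla\log\phi=\nabla\log\Phi+o(|\xi|^{-1}),\qquad\omega:=\gamma+\xi\cdot\nabla\log\phi\to0$$
as $|\xi|\to\infty$. If $b=0$, then $\omega=O(|\xi|^{-\alpha})$.

The map $\lambda\mapsto\iota\hat U^\lambda(x)$ increases strictly from $\iota\hat Z(x)$ to $\infty$. So there is a continuous $T:\R^n\to(0,\infty)$ with
$$\hat V(X)=\hat U^{T(X)}(x).$$
By (P3), it is enough to prove that $T$ is constant on $\overline{\Omega_V}$. Lemma \ref{basic}(v) gives $T=o(|X|)$, and $T\ge cw\ge c|X|^{-C}$ on $\overline{\Omega_V}\setminus B_1$. Set
$$t=\log T,\quad\tau=T^{1+\gamma},\quad\xi=x/T,\quad\nu_0=\nabla U(\xi),\quad\cL=\Delta+\frac2T\nabla\log\phi(\xi)\cdot\nabla_x,$$
and evaluate $\phi$ and $\omega$ at $\xi$. Differentiating $V=TU(x/T)$ twice, we find in $\Omega_V$
\begin{equation}\label{eqt}
\nabla V-\nu_0=\iota T\phi\nabla t,\qquad\cL t=-(1+\gamma-\omega)|\nabla t|^2.
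\end{equation}
On the regular part of $F(V)$, both $\nu=\nabla V$ and $\nu_0$ are unit vectors, and $x\cdot\nu_0=-\iota T\phi$. Hence
\begin{equation}\label{eqtau}
\cL\tau=\omega\nabla t\cdot\nabla\tau\ \text{ in }\Omega_V,\qquad(\nu+\nu_0)\cdot\nabla\tau=0\ \text{ on }F(V)\setminus\Sing(V).
\end{equation}
We also record that
\begin{equation}\label{power}
\cL|x|^\beta=\beta(\beta-s+2\omega)|x|^{\beta-2},\qquad s:=2\gamma+2-m<\gamma.
\end{equation}

Suppose that $|\xi|\ge K_0$ at $X_0\in\overline{\Omega_V}$, with $K_0$ large. Then $w(X_0)\le CT(X_0)\ll|x_0|$, and $\rho\sim|x|$. We apply Lemma \ref{basic}(ii), to $V$ and to the dilations of $U$, along chains of balls. It shows that in $\overline{\Omega_V}\cap\{|x_0|/4<|x|<4|x_0|,\ |y-y_0|<4|x_0|\}$ the function $V$ is regular and
\begin{equation}\label{ext}
T\sim T(X_0),\qquad|\nabla V-\nu_0|\le CT\phi/|x|,\qquad|\nabla t|\le C/|x|.
\end{equation}
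In this region \eqref{eqtau} is a linear oblique derivative problem with scale-invariant bounds. Its positive solutions satisfy the Harnack inequality and $C^{1,\alpha}$ estimates in the region of half the size \cite{L}.

Let $\sigma=\pm1$. A \emph{blow-down sequence of sign $\sigma$} consists of dilations $V_j$ of $V$ and numbers $L_j\to\infty$ such that $V_j^{1/L_j}\to U_0$ and the functions
$$u_j(X):=\sigma t_j(L_jX)$$
are locally uniformly bounded below on $L_j^{-1}\overline{\Omega_{V_j}}$. Its limit $u:\overline{\Omega_0}\to(-\infty,\infty]$ is the lower semicontinuous function
$$u(X):=\inf\big\{\liminf\sigma t_j(X_j):X_j\in\overline{\Omega_{V_j}},\ X_j/L_j\to X\big\}.$$
After passing to a subsequence, every $X$ has a \emph{recovery sequence}, that is, $X_j$ as above with $\sigma t_j(X_j)\to u(X)$. By \eqref{ext} there are two possibilities off the axis. Either $u\equiv\infty$ there, or $u_j\to u$ locally uniformly there and $h=e^{\sigma(1+\gamma)u}$ solves
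\begin{equation}\label{lim}
\Delta h+2\nabla\log\Phi\cdot\nabla h=0\ \text{ in }\Omega_0,\qquad\p_\nu h=0\ \text{ on }F(U_0)\setminus S.
\end{equation}
Functions of $r=|x|$ and $y$ satisfy the boundary condition, and on them the operator is
$$\cL_0=\p_r^2+\frac{1-s}r\p_r+\Delta_y.$$
The behavior on the axis is described by the next proposition, proved in Section 5.

\begin{prop}\label{axis}
Let $u$ be the limit of a blow-down sequence of sign $\sigma$.
\begin{enumerate}[(i)]
\item If $\max\{s,1\}<\beta<2$, $\mu>0$ and $q\in C^2$, then $u-\mu|x|^\beta+q(y)$ has no finite local minimum at a point of $S$.
\item If $s\ge2$, $\sigma=1$ and $u\not\equiv\infty$, then $\tau_j(L_jp)\le CL_j^{s-1}$.
\item Let $s\ge2$. If $\sigma=1$, then $u(0,\cdot)$ is superharmonic or identically $\infty$. If $\sigma=-1$, then $e^{-Cu(0,\cdot)}$ is subharmonic for some $C>0$. In both cases $u_j(0,\cdot)\to u(0,\cdot)$ locally in measure on $\{u(0,\cdot)<\infty\}$.
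\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} in case (a)]
\textbf{Step 1: Choice of scales.} Let $\underline T(R)$ and $\overline T(R)$ be the minimum and maximum of $T$ on $\overline{\Omega_V}\cap\bar B_R$, and let
$$\alpha_*:=\liminf_{R\to\infty}\frac{\log\overline T(R)^{1+\gamma}}{\log R}<\infty.$$
For small $\eps>0$, the nondecreasing function $G=\overline T^{1+\gamma}\underline T^{-\eps}$ satisfies $\liminf\log G/\log R<\alpha_*+1/2$. Hence there are $R_j\uparrow\infty$ with
$$G(KR_j)\le K^{\alpha_*+1/2}G(R_j)\qquad\text{for }2\le K\le j.$$
Otherwise, for some $j$ we could iterate the reverse inequality and get $G(R)\ge cR^{\alpha_*+1/2}$ for all large $R$.

Dilating $V$ by $1/\underline T(R_j)$ and by $1/\overline T(R_j)$ therefore gives blow-down sequences of signs $1$ and $-1$, with
$$u_j^+(X)=\log\frac{T(R_jX)}{\underline T(R_j)},\qquad u_j^-(X)=\log\frac{\overline T(R_j)}{T(R_jX)}.$$
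Each limit $u^\pm$ is finite somewhere in $\bar B_1$, and
\begin{equation}\label{growth}
h^-:=e^{-(1+\gamma)u^-}\le C(1+|X|)^{\alpha_*+1/2}.
\end{equation}
The sum $u_j^++u_j^-$ is a constant $D_j$, which increases to the oscillation $D$ of $t$ on $\overline{\Omega_V}$. We must show $D=0$. Note that
\begin{equation}\label{bdd}
D<\infty\quad\Longrightarrow\quad u^\pm\ge0=u^\pm(0).
\end{equation}

\textbf{Step 2: The case $s<2$.} Let $u$ be either limit, and fix $\beta$ as in Proposition \ref{axis}(i). Suppose $u\equiv\infty$ off $S$. Taking $q$ that tends to $\infty$ at the boundary of a large ball, we contradict that proposition. So both limits are finite off $S$, and $D<\infty$.

By \eqref{bdd}, $h=\sigma(e^{\sigma(1+\gamma)u}-1)$ is a nonnegative solution of \eqref{lim}. Suppose it is positive off $S$. For small $\delta$ we have $\cL_0(r^\beta-|y|^2)>0$ when $0<r\le\delta$. The maximum principle in $\{r\le\delta,\ |y|\le1\}$ then gives $h\ge\mu(r^\beta-|y|^2)$ for some $\mu>0$. Thus $u\ge cr^\beta-C|y|^2$ near $0$, with equality at $0$, against Proposition \ref{axis}(i). By the strong maximum principle, $u^\pm=0$ off $S$. So $D=0$.

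\textbf{Step 3: The case $s\ge2$.} We first show that both limits are finite somewhere on $S$.

If $u^+\equiv\infty$ on $S$, then $e^{(1+\gamma)u^+}$ is a finite solution of \eqref{lim} that tends to $\infty$ at $S$. For small $\delta$, the function $1-r/\delta-|y|^2$ is a subsolution in $\{0<r\le\delta\}$. By comparison, $e^{(1+\gamma)u^+}$ dominates every positive multiple of it, which is absurd.

If $u^-\equiv\infty$ on $S$, then $h^-$ is a positive solution of \eqref{lim} that tends to $0$ at $S$. In particular $\overline T(R_j)\le CT(R_jp)$. Proposition \ref{axis}(ii) gives
$$\overline T(R_j)^{1+\gamma}\le C\underline T(R_j)^{1+\gamma}\big(R_j/\underline T(R_j)\big)^{s-1}\le CR_j^{s-1},$$
so $\alpha_*\le s-1$. The Poisson integral (compare \cite{CS})
$$\mathcal P(r,y)=\int_{\R^k}\frac{r^s\,|z|^{s-1/4}}{(r^2+|y-z|^2)^{(k+s)/2}}\,dz$$
solves $\cL_0\mathcal P=0$ and satisfies $\mathcal P\ge c|X|^{s-1/4}$. By \eqref{growth} and the maximum principle, $h^-\le\eps\mathcal P$ for every $\eps>0$. This is again absurd.

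By Proposition \ref{axis}(iii), $u^+(0,\cdot)$ is now finite almost everywhere, and $u^-(0,\cdot)$ is finite on a set of positive measure. On that set $D_j$ converges in measure to their sum. So $D<\infty$. By \eqref{bdd} and the strong maximum principle in $\R^k$, $u^\pm(0,\cdot)\equiv0$. Hence $D=0$.
\end{proof}

\section{The linearized problem near the singular set}

We now prove Proposition \ref{strict}. We show that $w'/w$ stays almost constant down to the scale at which the linearization fails. At that scale we use the following lemma, which holds for arbitrary global minimizers.

\begin{lem}\label{cross}
For each $\mu>0$ there is $h_0>0$ with the following property. Let $u,v\in\M$ and $D=\{u>v\}$. Suppose that every $x\in D\cap B_1$ has a radius $r(x)\in(0,h_0]$ with
$$u(x)\le r(x),\qquad\sup_{B_{r(x)}(x)}(v-u)\ge\mu r(x).$$
Then $0\notin D$.
\end{lem}

\begin{proof}
We claim that the energy of $\max\{u,v\}$ can be lowered by $cr(x)^n$ through a change inside $B_{Kr(x)}(x)$, with $c,K$ depending only on $n,\mu$. If not, we rescale to $x=0$, $r(x)=1$ and apply (P2). The limits $u,v\in\M$ satisfy $0\in\overline{\Omega_u}$, $u(0)\ge v(0)$ and $v\not\le u$, and $\max\{u,v\}\in\M$. Then (P3) gives $\max\{u,v\}(0)>u(0)$, a contradiction.

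Suppose that all $r(x)\le h\le h_0$. For $t<1$ let $z=\min\{(u-v)^+,(t-|x|)^+\}$. Since $u-v\le h$ in $B_1$, the pair $(u-z,v+z)$ equals $(\min\{u,v\},\max\{u,v\})$ in $B_{t-h}$. It equals $(u,v)$ outside $D\cap B_t$. Therefore
$$J(u-z)+J(v+z)\le J(u)+J(v)+C|D\cap B_t\setminus B_{t-h}|.$$
Put $t'=t-(K+1)h$. Given disjoint balls $B_{Kr(x_i)}(x_i)$ with $x_i\in D\cap B_{t'}$, we improve $v+z$ in each of them. The minimality of $u$ and $v$ gives
\begin{equation}\label{gain}
\sum_ir(x_i)^n\le C|D\cap B_t\setminus B_{t'}|.
\end{equation}
By Vitali's lemma, $|D\cap B_{t'}|\le\frac C{C+1}|D\cap B_t|$. Iterating, $|D\cap B_{3/4}|\le Ce^{-c/h}$. If $h_0$ is small, \eqref{gain} now gives $r(x)\le h/4$ on $D\cap B_{1/2}$. After rescaling, the argument can be repeated in $B_{1/2}$, $B_{1/4}$, and so on. Thus $0\in D$ would force $r(0)=0$.
\end{proof}

Let $U_0$ be strictly minimizing at a singular point $z$. Until the proof of Proposition \ref{strict}, all balls lie in a small neighborhood of $z$, and constants are independent of $V$.

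Let $\zeta$ be supported near $z$ and away from $\Sing(U_0)$. Insert $v=(\hat U_0+\eps\zeta)^+$ in \eqref{S}. The second variation formula \cite{CJK} gives $Q(\zeta,\zeta)\ge c\int_{\Omega_0}\zeta^2/\rho^2$. The trace inequality at scale $\rho$ gives $\int H\zeta^2\le\frac12\int|\nabla\zeta|^2+C\int\zeta^2/\rho^2$. Together they yield
\begin{equation}\label{coer}
Q(\zeta,\zeta)\ge c\|\zeta\|^2.
\end{equation}

For one-sided $V$ put $d=\rho+w$. Let $g=w/d$ on $\Omega^*$ and $g=0$ elsewhere. For $x\in\overline{\Omega^*}$ put $B(x)=B_{c_1d(x)}(x)$, with $c_1$ small. In $B(x)$ we have $w\sim w(x)$, $d\sim d(x)$ and $|\nabla w|\le Cw/d$. This follows from Lemma \ref{basic}(ii) if $w(x)\le\eps_1\rho(x)$, and from the Lipschitz bound otherwise. Choose such balls $B_i=B(x_i)$ with bounded overlap, and a subordinate partition of unity $\chi_i$ on $\overline{\Omega^*}$ with $|\nabla\chi_i|\le C/d$. Write $g_i=w(x_i)/d(x_i)$.

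\begin{lem}\label{RH}
There is $\vartheta\in(0,1/2]$ such that, whenever $\rho(x)\le r$,
$$\fint_{B_r(x)}g^{2+2\vartheta}\le Ce(x,r)^{2+2\vartheta}.$$
\end{lem}

\begin{proof}
\textbf{Step 1: Gluing.} Suppose $d(x_0)\le r$. For $t\in[2r,3r]$ let
$$\eta=\min\Big\{1,\frac{(t-|x-x_0|)^+}{c_1d}\Big\},\quad v_1=\big(\eta\hat V+(1-\eta)\hat U_0\big)^+,\quad v_2=\big((1-\eta)\hat V+\eta\hat U_0\big)^+.$$
Let $J_i$ be the energy weighted by $\chi_i$. We claim that
$$J_i(v_1)+J_i(v_2)-J_i(U_0)-J_i(V)\le Cg_i^2|B_i|.$$
If $g_i$ is not small, this follows from the Lipschitz bounds. If $g_i$ is small and $|h|/d+|\nabla h|\le Cg_i$, then
$$J_i\big((\hat U_0+h)^+\big)=J_i(U_0)+2\int_{\Omega_0}\chi_i\nabla U_0\cdot\nabla h+2\int_{F(U_0)}\chi_ih+O(g_i^2|B_i|).$$
Indeed, the free boundary moves by $h+O(g_i^2d)$, and the energy density in the strip it sweeps is $2+O(g_i)$. Take for $h$ the products of $\hat V-\hat U_0$ with $\eta$, $1-\eta$ and $1$. The linear terms cancel, which proves the claim.

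The left side of the claim vanishes unless $B_i$ meets $\{0<\eta<1\}$. Also $J(v_2)\ge J(V)$. Hence
$$J(v_1)-J(U_0)\le C\int_{\{||x-x_0|-t|\le Cc_1d\}}g^2.$$
By (P1), $|V-U_0|=\min\{w,\max\{U_0,V\}\}\ge cw$ on a fixed fraction of each $B_i$. Since $v_1=V$ in $B_{3r/2}(x_0)$, \eqref{S} bounds the left side below by $c\int_{B_r(x_0)}g^2$. Averaging in $t$, we get $\int_{B_r}g^2\le Cr^{-1}\int_{B_{4r}}d\,g^2$.

On $B_{4r}(x_0)\cap\{d\ge\delta r\}$ we have $g\le C_\delta e(x_0,r)$. This is trivial unless $e(x_0,r)$ is small, and then it follows from Lemma \ref{basic}(i)--(iii). So for every $\delta>0$,
\begin{equation}\label{hole}
\fint_{B_r(x_0)}g^2\le\delta\fint_{B_{4r}(x_0)}g^2+C_\delta e(x_0,r)^2.
\end{equation}

\textbf{Step 2: Self-improvement.} Let $B$ be any ball of radius $r$ containing a point $x'\in\Omega^*$. If $c_1d(x')\ge2r$, then $g\sim g(x')\le Ce(x',d(x'))$ on $B_{2r}(x')\cap\Omega^*$. Otherwise \eqref{hole} applies in $B_{2r/c_1}(x')$. Note also that $e(x_0,r)\le C\fint_{B_{3r}(x_0)}g$ when $d(x_0)\le r$. In both cases we obtain, with $\Lambda$ dimensional,
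$$\fint_Bg^2\le\delta\fint_{\Lambda B}g^2+C_\delta\Big(\fint_{\Lambda B}g\Big)^2.$$
By the lemma of Gehring and Giaquinta--Modica \cite[Chapter V]{G}, this inequality for all balls and one small $\delta$ implies $\fint_Bg^{2+2\vartheta}\le C(\fint_{2B}g^2)^{1+\vartheta}$ for some $\vartheta>0$.

It remains to show $\fint_{B_{R/2}(x_0)}g^2\le Ce(x_0,R)^2$ when $\rho(x_0)\le R$. We may assume $e(x_0,R)\le1$, so that $d\le CR$ in $B_R(x_0)$. By Lemma \ref{basic}(iii), $e$ changes by a bounded factor from one dyadic scale to the next. So, for a dimensional $M$ and $\Lambda B\subset B_R(x_0)$, the same two cases give
$$r^M\int_Bg^2\le\delta r^M\int_{\Lambda B}g^2+C_\delta R^{M+n}e(x_0,R)^2.$$
For $\delta\le\delta_0(n,M,\Lambda)$, Simon's absorption lemma \cite[Section 2.8]{S2} bounds $R^M\int_{B_{R/2}(x_0)}g^2$ by a constant times the last term.
\end{proof}

Let $\tilde w=\chi(g)w$, where $\chi$ is a cutoff with $\chi=1$ on $[0,1/3]$ and $\chi=0$ on $[1/2,1]$. This function vanishes near $\Sing(U_0)$. Suppose that $\rho(x)\le r$ and $e=e(x,r)\le1$. Then for $\zeta$ supported in $B_r(x)$,
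\begin{equation}\label{pert}
|Q(\tilde w,\zeta)|\le Cr^{n/2}e^{1+\vartheta}\|\zeta\|,\qquad\|w-\tilde w\|_{L^2(B_r(x)\cap\Omega_0)}\le Cr^{1+n/2}e^{1+\vartheta}.
\end{equation}
Indeed, $|Q(\tilde w,\chi_i\zeta)|\le Cg_i^{3/2}|B_i|^{1/2}\|\chi_i\zeta\|$. For small $g_i$ this is Lemma \ref{basic}(ii). On the other balls meeting the support of $\tilde w$ we have $d\sim\rho$, and it follows from the Lipschitz bound and the trace inequality. Now sum over $i$ and use Lemma \ref{RH}. The second estimate follows from $|w-\tilde w|^2\le Cr^2g^3$.

\begin{lem}\label{ratio}
For all $\kappa,\eps>0$ the following holds when $\delta$ is small enough. Let $V,V'$ be one-sided, with $A$ and $e$ referring to $w=w_V$. Let $x\in\overline{\Omega_0}$, $r_i=2^{-i}r_0$, and
$$[f]_i:=\frac{\|f\|_{L^2(B_{r_i}(x)\cap\Omega_0)}}{r_i^{n/2}A(x,r_i)}.$$
Suppose that $[w'-\kappa w]_0\le\delta$, and that $\rho(x)\le r_i$ and $e_i:=e(x,r_i)\le\delta$ for $0\le i\le I$. Then $[w'-\kappa w]_I\le\eps$.
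\end{lem}

\begin{proof}
With large constants $C_1$ and $K$, define
$$\eps_0=\delta,\quad\eps_{i+1}=\tfrac12\eps_i+C_1e_i^\vartheta,\qquad\kappa_0=0,\quad\kappa_{i+1}=\kappa_i+K(\eps_i+e_i^\vartheta).$$
By Lemma \ref{basic}(iv), $e_i\le C\delta2^{-(I-i)/2}$. Hence $\eps_i+\kappa_i\le C(C_1,K)\delta^\vartheta\le1$ for $i\le I$. Lemma \ref{RH} gives $[w]_i\le C$. So it suffices to prove, for both signs,
$$[(f_i)^+]_i\le\eps_i,\qquad f_i:=\pm(w'-\kappa w)-\kappa_iw.$$
This holds for $i=0$. Assume it for some $i<I$. Then $[w']_i\le C$, so $e'_i\le Ce_i$ by Lemma \ref{basic}(iii), and \eqref{pert} applies to both $w$ and $w'$. Let $f$ be $f_{i+1}$ with $w,w'$ replaced by $\tilde w,\tilde w'$. Then
$$f\le E-K(\eps_i+e_i^\vartheta)w,\qquad E\ge0,\quad[E]_i\le C(\eps_i+e_i^\vartheta).$$
For each $\theta>0$ we have $w\ge c_\theta A(x,r_i)$ on $B_{r_i}(x)\cap\{U_0\ge\theta r_i\}$. By (P1) and Chebyshev's inequality, the set $\{f>0\}\cap B_{r_i}(x)\cap\Omega_0$ has measure at most $\mu_Kr_i^n$, where $\mu_K\to0$ as $K\to\infty$.

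Let $\eta$ be a cutoff between $B_{r_{i+1}}(x)$ and $B_{r_i}(x)$. We have
$$Q(\eta f^+,\eta f^+)=Q(f,\eta^2f^+)+\int_{\Omega_0}(f^+)^2|\nabla\eta|^2.$$
By \eqref{coer} and \eqref{pert}, $\|\eta f^+\|\le Cr_i^{n/2-1}A(x,r_i)(\eps_i+e_i^\vartheta)$. The Sobolev inequality (P5) and H\"older's inequality give $[f^+]_{i+1}\le C\mu_K^{1/n}(\eps_i+e_i^\vartheta)$. Choose $K$ with $C\mu_K^{1/n}\le1/2$. Since $[f-f_{i+1}]_{i+1}\le Ce_i^\vartheta$, the induction closes when $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strict}]
\textbf{Step 1: Part (i).} By Lemma \ref{basic}(ii)--(iii), $f_j=w_j/w_j(p)$ subconverges away from $\Sing(U_0)$ to a positive Jacobi field $f$ with $|\nabla f|\le Cf/\rho$. Lemma \ref{RH} bounds $\int f_j^2/(\rho+w_j)^2$ locally away from the origin. This gives convergence in $L^2_{loc}$. Applied also to the dilations of $V_j$, it gives
\begin{equation}\label{ann}
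\int_{\Omega_0\cap B_{2r}\setminus B_r}\frac{f^2}{\rho^2}\le Cr^{n-2}f(rp)^2\qquad\text{for all }r>0.
\end{equation}

On $\Sigma=\Omega_0\cap\p B_1$ consider the space $\{\psi:\nabla\psi,\ \psi/\rho\in L^2(\Sigma)\}$. Cutting off at $\{\rho=\eps\}$ shows that it embeds compactly in $L^2$, and that the functions vanishing near $\Sing(U_0)$ are dense in it. By \eqref{coer} and a partition of unity, the form $\int_\Sigma|\nabla\psi|^2-\int_{\p\Sigma}H\psi^2+C\int_\Sigma\psi^2$ is coercive on this space. So the form without the last term has an orthonormal eigenbasis $\varphi_l$ with eigenvalues $\mu_l$. As $\Sigma$ is connected, $\mu_1$ is simple and $\varphi_1>0$.

The coefficients $a_l(r)=\int_\Sigma f(r\theta)\varphi_l(\theta)\,d\theta$ solve
$$r^2a_l''+(n-1)ra_l'=\mu_la_l\qquad\text{on }(0,\infty).$$
We have $a_1(r)\ge cf(rp)>0$, so the indicial roots $-\gamma_\pm$ for $l=1$ are real. By \eqref{ann}, $\fint_r^{2r}a_l^2\le Ca_1(r)^2$. For $l\ge2$, one indicial root is larger than $-\gamma_-$ and the other is smaller than $-\gamma_+$. Letting $r\to\infty$ and $r\to0$ gives $a_l=0$. Positivity of $a_1$ on $(0,\infty)$ excludes a logarithmic term and gives $a,b\ge0$. Finally $\gamma_\pm\ge0$, since by (P5) the Jacobi fields $|x|^{-\gamma_\pm}\varphi_1$ are bounded below near $0$.

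\textbf{Step 2: Part (ii).} It suffices to argue along a subsequence. By (i), $w_j/w_j(p)\to f$ and $w_j'/w_j(p)\to f'$, where $f'/f$ is a continuous function of $|x|$ equal to $\kappa$ on $\p B_1$. Let $(u,v)=(V_j,V_j')$ if these lie above $U_0$, and $(u,v)=(V_j',V_j)$ otherwise. Drop the index $j$. Then
$$D:=\{u>v\}\subset\Omega^*\cap\{w>w'\}.$$
By (P4), it is enough to show that each $z\in\p B_1$ has a neighborhood that misses $D$ for large $j$. If $z$ is not singular, this follows from uniform convergence and Lemma \ref{basic}(ii).

Let $z$ be singular. Fix a small $\eps$, and then a small $\delta$ as in Lemma \ref{ratio}. Choose $r_0$ so that $f'/f$ is very close to $\kappa$ in $B_{2r_0}(z)$. For large $j$ we then have $[w'-\kappa w]_0\le\delta$ at every $x\in\overline{\Omega_0}\cap B_{r_0}(z)$, and $e(x,r_0)\to0$ uniformly.

Let $x'\in D\cap B_{r_0/2}(z)$, and let $x$ be a nearest point of $\overline{\Omega_0}$, so $|x-x'|\le w(x')$. Let $I$ be the largest index for which the hypotheses of Lemma \ref{ratio} hold at $x$. It is finite by Lemma \ref{basic}(iv). By Lemma \ref{basic}(i), $w\le\eps r_i$ in $B_{r_i}(x)$ for $i\le I$. By induction on $i$, we get $|x-x'|\le\eps r_I$. Moreover
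\begin{equation}\label{close}
[w'-\kappa w]_I\le\eps.
\end{equation}

Suppose $\rho(x)>r_I/2$. By Lemma \ref{basic}(ii), $w\sim A(x,r_I)$ and $|\nabla w|+|\nabla w'|\le CA(x,r_I)/r_I$ in $B_{cr_I}(x)$. Then \eqref{close} gives $w'(x')>w(x')$, which is false. So $e(x,r_{I+1})>\delta$. By Lemma \ref{basic}(iii), $A(x,r_I)\ge c\delta r_I$, and $I\to\infty$ as $j\to\infty$, uniformly in $x'$.

By \eqref{close} there is $q\in B_{r_I}(x)$ with $U_0(q)\ge cr_I$ and $w'(q)-w(q)\ge c\delta r_I$. Both $u$ and $v$ are positive at $q$, so $(v-u)(q)\ge c\delta r_I$. Also $u(x')\le2r_I$, because $U_0(x)\le\rho(x)\le r_I$. Thus Lemma \ref{cross} applies, with $r(x')=2r_I$, in each ball of radius $r_0/4$ centered in $B_{r_0/4}(z)$. So $D\cap B_{r_0/4}(z)=\emptyset$ for large $j$.
\end{proof}

\section{The leaf parameter near the axis}

We now prove Proposition \ref{axis}, in the notation of Section \ref{cyl}. Here $d:=T+|x|$. Constants are independent of $j$, and we often omit this index.

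\subsection{Test functions}
A sequence of points $X_j\in\overline{\Omega_{V_j}}$ is \emph{extremal} if either $|\xi_j|\to\infty$, or $\xi_j$ is bounded and for every $N$
$$\sigma t_j\ge\sigma t_j(X_j)-o(1)\qquad\text{on }\overline{\Omega_{V_j}}\cap B_{NT_j(X_j)}(X_j).$$

\begin{lem}\label{extremal}
The points of an extremal sequence are not singular for large $j$, and $\nabla V_j-\nu_0\to0$ at them. If $\xi_j$ is bounded and we normalize $T_j(X_j)=1$, $y_j=0$, then $t_j\to0$ locally uniformly in $\R^n$ and locally in $C^2(\overline{\Omega_{V_j}})$.
\end{lem}

\begin{proof}
If $|\xi_j|\to\infty$, use \eqref{ext}. Otherwise let $W$ be a limit of the normalized $V_j$. On $\overline{\Omega_W}$ the function $\hat W-\hat U$ has one sign and has a zero. If it is nonpositive, then $W\le U$. If it is nonnegative, then $F(W)$ misses the connected set $\Omega_U$. This set meets $\Omega_W$ by Lemma \ref{basic}(v), so $\Omega_U\subset\Omega_W$ and $W\ge U$. In both cases $W=U$ by (P3). The convergence is smooth by (P2).
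\end{proof}

\begin{lem}\label{touch}
Let $\sigma t+\psi$ have a local minimum over $\overline{\Omega_V}$ at a nonsingular point $X_0$, near which $\psi$ is $C^2$. If $X_0\in\Omega_V$, then at $X_0$
\begin{equation}\label{int}
\cL\psi\ge\sigma(1+\gamma-\omega)|\nabla\psi|^2.
\end{equation}
If $X_0\in F(V)$, $\nu\cdot\nu_0>0$ and $T\phi\,\p_{\nu_0}\psi\le1$, then at $X_0$
\begin{equation}\label{bdy}
2\p_{\nu_0}\psi\ge\iota\sigma T\phi|\nabla\psi|^2.
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{int} follows from \eqref{eqt}. On the boundary, $\sigma\nabla t+\nabla\psi=\lambda\nu$ with $\lambda\ge0$. Put $\theta=\iota\sigma T\phi$. Then \eqref{eqt} reads $(1-\theta\lambda)\nu=\nu_0-\theta\nabla\psi$. We have $1-\theta\lambda\ge0$. This is clear if $\theta<0$, and for $\theta>0$ it follows on taking the product with $\nu_0$. Taking squared norms gives $2\p_{\nu_0}\psi-\theta|\nabla\psi|^2=\lambda(2-\theta\lambda)\ge0$.
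\end{proof}

\begin{lem}\label{Theta}
Let $\beta>\max\{s,1\}$. There is a smooth $P\sim(1+|\xi|)^\beta$ on $\overline{\Omega_U}$ such that, along any extremal sequence and for large $j$, the function $\Theta:=T^\beta P(\xi)$ satisfies
$$\cL\Theta\ge cd^{\beta-2},\qquad|\nabla\Theta|\le Cd^{\beta-1},\qquad\nabla_y\Theta=o(d^{\beta-1}).$$
At free boundary points of the sequence, also $\p_{\nu_0}\Theta\ge cd^{\beta-1}$.
\end{lem}

\begin{proof}
First take $V=U$. Let $P_\infty=|\xi|^\beta+\eps|\xi|^{\beta-1}U$. By \eqref{power}, if $\eps$ is small, $P_\infty$ satisfies these inequalities on $\{P_\infty\ge M\}$ for some large $M$.

Choose a smooth compactly supported $P_0$ with $\cL P_0=1$ and $\p_\nu P_0=1$ on $\{P_\infty\le2M\}$. To get it, solve a Neumann problem for $\cL=\phi^{-2}\operatorname{div}(\phi^2\nabla\,\cdot)$ in a large smooth subdomain of $\Omega_U$, and cut off. The data on the artificial part of the boundary are chosen to meet the compatibility condition.

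Let $\chi$ be smooth, convex and positive, constant on $(-\infty,M]$, with $\chi'>0$ on $(M,\infty)$, and equal to the identity for large arguments. Then $P=\chi(P_\infty)+\eps'P_0$ satisfies the inequalities everywhere if $\eps'$ is small.

For a general extremal sequence with $\xi_j$ bounded, the result now follows from Lemma \ref{extremal}. If $|\xi_j|\to\infty$, then $\Theta=|x|^\beta+\eps|x|^{\beta-1}V$ near $X_j$, and it follows from \eqref{power} and \eqref{ext}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{axis}(i)]
Suppose there is such a minimum at $(0,y_0)$. Halving $\mu$ and adding $|y-y_0|^2$ to $q$ makes it strict. Let $\psi=-\mu'L^{-\beta}\Theta+q(y/L)$ with $\mu'>0$ small. Since $0\le L^{-\beta}\Theta(LX)\le C|x|^\beta+o(1)$, the function $\sigma t_j+\psi$ has local minimum points $X_j$ that form a recovery sequence for $(0,y_0)$. A subsequence is extremal, and $c\le d=o(L)$ at $X_j$. By Lemma \ref{Theta} and $\beta<2$, we have $L|\nabla\psi|\le C$ and $L^2\cL\psi\to-\infty$. At boundary points, $L^2\p_{\nu_0}\psi\to-\infty$. This contradicts Lemma \ref{touch}.
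\end{proof}

\begin{proof}[Proof of Proposition \ref{axis}(ii)]
Suppose $\tau_j(Lp)/L^{s-1}\to\infty$ along a subsequence. Then $u\equiv\infty$ off $S$, so $u(0,y_0)<\infty$ for some $y_0$. Take $\beta=s+1/2<1+\gamma$, and set
$$\kappa=L^{-3/2},\qquad\theta=1+\kappa\Theta,\qquad\eta=\big((1-|y/L-y_0|^2)^+\big)^3,\qquad\Psi=\theta\eta.$$
Note that $\Delta\eta\ge-CL^{-2}\eta$. For a small fixed $\delta$, minimize $\tau/\Psi$ over $\overline{\Omega_V}\cap\{|x|\le\delta L,\ \eta>0\}$. The minimum is bounded, as one sees along a recovery sequence. On $|x|=\delta L$ we have $\theta\le CL^{s-1}$, so $\tau/\Psi\to\infty$ there by \eqref{ext}. We thus get local minimum points $X_j$, at which $c\le\tau\le C\theta\eta$.

If these points are extremal, we may apply Lemma \ref{touch} with $\psi=-(1+\gamma)^{-1}\log\Psi$. It gives at $X_j$
\begin{equation}\label{alt}
\frac{\cL\Psi}\Psi\le|\omega|\,|\nabla\log\Psi|^2,\quad\text{or}\quad X_j\in F(V)\text{ and }\p_{\nu_0}\log\Psi\le CT|\nabla\log\Psi|^2.
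\end{equation}

Suppose first that $\xi_j$ is bounded. Then $T^{1+\gamma}\le C(1+\kappa T^\beta)$, so $T\sim1$, $\theta\to1$ and $\eta\ge c$ at $X_j$. Since $\theta\ge1$ everywhere, the sequence is extremal. The left sides in \eqref{alt} are at least $c\kappa$, and the right sides are $O(L^{-2})$. This is a contradiction.

Suppose now that $|\xi_j|\to\infty$, and put $a^2=\kappa|x|^{\beta-2}/\theta$. Then
$$c(\delta L)^{-1}\le a\le C/|x|,\qquad|\nabla\log\theta|\le Ca^2|x|,\qquad\nabla_y\log\theta=o(a^2|x|).$$
At $X_j$ the gradients of $\log\Psi$ and $\log\tau$ agree, up to a multiple of $\nu$ at boundary points. The $y$-component of $\nu$ tends to zero. So \eqref{ext} gives $|\nabla\log\eta|\le C/|x|$.

If $\theta\ge2$, then $a\sim1/|x|$. If $\theta\le2$, then $\eta\ge c$ and $|\nabla\log\eta|\le C/L$. In both cases $|\nabla\log\Psi|\le Ca$. On the other hand, for small $\delta$,
$$\cL\Psi/\Psi\ge ca^2-CL^{-2}-o(a^2)\ge ca^2/2,$$
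and $\p_{\nu_0}\log\Psi\ge ca^2|x|$ at boundary points. Since $\omega\to0$ and $T/|x|\to0$, this contradicts \eqref{alt}.
\end{proof}

\subsection{The equation on the axis}
From now on $s\ge2$. Then $\gamma\ge m/2>1$ and $\omega=O(|\xi|^{-\alpha})$. We first show that the limit of $\sigma t_j$ along a recovery sequence is also attained at most nearby points of the axis.

\begin{lem}\label{trace}
Let $X_j$ be a recovery sequence for $(0,y_0)$, with $u(0,y_0)<\infty$, and let $d_j=d(X_j)$. Then
$$\max_{|x|\le2T_j(X_j)}\big|\sigma t_j(x,y_j+d_jz)-u(0,y_0)\big|\to0\qquad\text{locally in measure in }z\in\R^k.$$
\end{lem}

\begin{proof}
After a bounded dilation, $T_j(X_j)=1$. If $d_j$ is bounded, use Lemma \ref{extremal}. So let $d=d_j\to\infty$, and fix $N\ge1$. Since $d=o(L)$, there are $\eps_j\to0$ such that
$$h:=\sigma(\tau-1)+\eps_j>0\qquad\text{on }\overline{\Omega_V}\cap B_{100Nd}(X_j).$$
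The function $h$ solves \eqref{eqtau}. Where $h\le1/2$ and $r=|x|$ is large, we therefore have $|\nabla h|\le Ch/r$. Put $h^\sharp=h(1-r^{-1-\alpha}V)$. For a large $K_1$, for $K_1\le r\le2d$ and $|y-y_j|\le3Nd$, define
$$h_*(r,y)=\min\Big\{\tfrac14,\ \min\{h^\sharp(x,y):|x|=r,\ (x,y)\in\overline{\Omega_V},\ h\le\tfrac12\}\Big\}.$$

If $h_*<1/4$, then $h<1/2$ at the minimum point. This point is not on $F(V)$. Indeed, the projection $\nu'$ of $\nu_0$ onto the tangent space of the sphere $|x|=r$ differs from $\nu$ and $\nu_0$ by $O(1/r)$. So $\nu'$ points into $\Omega_V$, and by \eqref{eqtau}
$$\p_{\nu'}h^\sharp\le Cr^{-2}h-\tfrac12r^{-1-\alpha}h<0.$$
In particular $h_*$ is continuous. At interior points $|\cL h^\sharp|\le Cr^{-2-\alpha}h$. On functions of $(r,y)$ we have $\cL=\cL_0+2\omega r^{-1}\p_r$. Therefore
$$\cL_0h_*\le Cr^{-2-\alpha}h_*$$
in the viscosity sense, and hence in distributions \cite{I}.

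Let $\eta(z)=((1-|z|^2/4N^2)^+)^3$, so that $\Delta\eta\ge-C\eta$. Then $G(r)=\int h_*(r,y_j+dz)\eta(z)\,dz\ge0$ satisfies
$$G''+\frac{1-s}rG'\le qG,\qquad q(r):=C(r^{-2-\alpha}+d^{-2}).$$
A solution of the corresponding equation that vanishes at $2d$ is given by
$$G_0(r)=1-\Big(\frac r{2d}\Big)^s+\frac1s\int_r^{2d}\Big(1-\Big(\frac r\zeta\Big)^s\Big)\zeta q(\zeta)G_0(\zeta)\,d\zeta.$$
Since $\int\zeta q\le C$, Gronwall's lemma gives $G_0(K_1)\le C$. Also $G_0(d)\ge1/2$. By comparison, $G(K_1)\le CG(d)$. By the Harnack inequality starting from $X_j$, $G(d)\le C\eps_j$.

Thus $h_*(K_1,y_j+dz)\to0$ in measure for $|z|<N$. The points realizing these small values form extremal sequences with $\xi$ bounded. Lemma \ref{extremal} at these points finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{axis}(iii)]
\textbf{Step 1: An envelope.} Fix large $K$ and $R$, and write $\jx=(1+|x|^2)^{1/2}$. On the set
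$$\mathcal A=\{X\in\overline{\Omega_V}\cap\bar B_{2RL}:\sigma t\le K+1\}$$
we have $|t|\le C$, $V\le C\jx$ and $T\phi\le C\jx^{-\gamma}$. Choose $C_1$ and then $C_2$ large, and let
$$P_1=\jx^2\log\jx-C_1\jx V+C_2\ \ge\ \tfrac12\jx^2\log\jx.$$
Since $s\ge2$, we have $\cL P_1\le C$ on $\mathcal A$. At boundary points with $\nu\cdot\nu_0\ge1/2$, we have $\p_{\nu_0}P_1\le-\jx$.

We fix in turn a small $\delta$ and large numbers $r_1$, $M$, $\ell$. Let $\chi(|x|)\in[0,1]$ have compact support, with $\chi=1$ for $|x|\le r_1$ and $|x||\nabla\chi|+|x|^2|D^2\chi|\le\delta$. Set
$$\Pi=-\sigma\chi\frac{|x|^2}4-\delta\frac V{\jx},\qquad Y=\frac1M\log(1+\mu P_1),\qquad\mu=L^{-2}(\log L)^{-1/2}.$$
Both $\Pi$ and $\nabla\Pi$ are bounded on $\mathcal A$. For $|y|<RL$ define
$$f(y)=\min\Big\{K,\ \min_{X=(x,y')\in\mathcal A}\Big[\sigma t+Y+\frac{|y-y'|^2}{2\ell^2}\Big(1+\frac{2\Pi}{\ell^2}\Big)\Big]\Big\}.$$
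If $f(y)<K$, a minimum point $X_0=(x_0,y_0')$ satisfies $\sigma t(X_0)\le f(y)$ and $|y-y_0'|\le C\ell$. Also $|x_0|=o(L)$, because $Y(X_0)\le C$. As $\ell,j\to\infty$, any sequence of such points has an extremal subsequence. So for a large fixed $\ell$ and all large $j$ they are nonsingular, and $\nu\cdot\nu_0\ge1/2$ at those on $F(V)$.

\textbf{Step 2: The differential inequality.} We claim that, in the viscosity sense,
\begin{equation}\label{env}
\Delta f\le C_\sigma|\nabla f|^2+C\mu,\qquad\text{with } C_{\sigma}=0\text{ if }\sigma=1,\quad C_{\sigma}=2(2+\gamma)\text{ if }\sigma=-1.
\end{equation}
This is clear where $f=K$. Let a smooth $q$ touch $f$ from below at a point $y$ with $f(y)<K$. Put $E=|y-y_0'|^2/\ell^4\le C\ell^{-2}$. Varying $y$ alone gives $|\nabla q(y)|^2=E(1+2\Pi/\ell^2)^2$. Varying $X$ with $y-y'$ fixed shows that $\sigma t+\psi$ has a local minimum at $X_0$, where
$$\psi(x,y')=E\Pi+Y-q(y'+y-y_0').$$
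For large $\ell$, at $X_0$ we have
$$\big||\nabla\psi|^2-E\big|\le\delta^2E+C_\delta|\nabla Y|^2.$$

Suppose $X_0\in F(V)$. Using $x\cdot\nu_0=-\iota T\phi$, we find
\begin{multline*}
2\p_{\nu_0}\psi-\iota\sigma T\phi|\nabla\psi|^2\le E\Big(T\phi\,(1-\chi+|x||\nabla\chi|+\delta^2)-\frac\delta{\jx}\Big)\\
+\Big(2\p_{\nu_0}Y+C_\delta T\phi|\nabla Y|^2\Big).
\end{multline*}
Since $\gamma>1$, the first bracket is negative for $\delta$ small and $r_1$ large. The second is negative for large $j$, because $\mu\jx^{1-\gamma}\log^2(2\jx)\to0$ uniformly. Also $T\phi\,\p_{\nu_0}\psi\le CE\le1$. This contradicts \eqref{bdy}, so $X_0\in\Omega_V$.

In the interior,
$$\cL\Pi=-\sigma\chi\,(m/2-\gamma+\omega)+O(\delta),\qquad\cL Y\le C\mu-M|\nabla Y|^2.$$
For large $M$, \eqref{int} therefore gives
$$\Delta q\le-\sigma E\Big(\chi\,(1+m/2)+(1-\chi)(1+\gamma-\omega)\Big)+C\delta E+C\mu.$$
As $\omega$ is small where $\chi\neq1$, this proves \eqref{env}.

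\textbf{Step 3: The limit.} Let $f_j(y)=f(L_jy)$ for $|y|<R$. If $y_j\to y$, Step 1 gives $\liminf f_j(y_j)\ge\min\{K,u(0,y)\}$. Equality holds for some $y_j\to y$. Indeed, if $u(0,y)<K$, Lemma \ref{trace} provides a recovery sequence with $x$ bounded, since $\Omega_U$ meets $B_2$. Along it $Y\to0$.

Note that $L^2\mu\to0$. By \eqref{env}, the bounded functions $f_j$ (for $\sigma=1$) or $-e^{-C_\sigma f_j}$ (for $\sigma=-1$) are superharmonic after subtracting $o(1)|y|^2$. A bounded sequence of superharmonic functions is precompact in $L^1_{loc}$. By the mean value inequality, the superharmonic limit of a convergent subsequence equals its relaxed lower limit. Hence $f_j\to\min\{K,u(0,\cdot)\}$ in $L^1_{loc}$, and this limit has the stated superharmonicity or subharmonicity property. Letting $K,R\to\infty$ gives the same for $u(0,\cdot)$.

It remains to prove convergence in measure. By Egorov's theorem and a subsequence argument, it suffices to do so on a compact set $\mathcal K\subset\{u(0,\cdot)<K\}$ where $f_j\to u(0,\cdot)$ uniformly. The limit is continuous on $\mathcal K$. For any convergent sequence $y_j\in\mathcal K$, the minimum points $X_j$ for $f_j(y_j)$ form a recovery sequence. Their $y$-components lie within $C\ell\le C'd_j$ of $L_jy_j$. By Lemma \ref{trace}, the proportion of the ball $B_{d_j/L_j}(y_j)$ on which $|u_j(0,\cdot)-u(0,y_j)|>\eps$ tends to zero. The radius $d_j/L_j$ also tends to zero. Both statements are therefore uniform over centers in $\mathcal K$, and Vitali's covering lemma gives convergence in measure on $\mathcal K$.
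\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{basic}]
Part (i) follows from (P2) and (P3) by compactness.

For (iii), rescale to $r=1$ and take a sequence with $w(q)/w(q')\to0$. Then $w(q)\to0$ by the Lipschitz bound. If the free boundaries escape to infinity, $w$ is harmonic in a large ball. Otherwise both minimizers converge to the same limit by (i), and its connected positivity set contains the limits of $q$ and $q'$. Both cases contradict the interior Harnack inequality.

For (ii), we may assume that $x$ is close to $F(U_0)$, since otherwise $w$ is harmonic near $x$. The curvature bound makes $U_0$ as flat as we like at a small fixed multiple of the scale $r$. Indeed, a limit of counterexamples would have a hyperplane in its free boundary. By (P1) it would lie below a half-space solution, and by (P3) it would equal it. By (i), $V$ is flat too when $\eps_1$ is small.

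Rescale, call the two functions $u_1\le u_2$, and put $\eps=w(x)$. We use \cite[Proposition 5.1]{DJS} and its proof. In a smaller ball, they show that $u_2-u_1$ on $\overline{\Omega_{u_1}}$, and the difference of the two free boundary graphs, are comparable to a single constant and bounded by it in $C^{2,\alpha}$. The $\hat u_i$ are uniformly $C^{1,1}$, and in the common zero set $w$ is the difference of the distances to the two graphs. So $w\sim\eps$ and $|\nabla w|\le C\eps$ in a full ball.

By the computation in \cite[Lemma 3.2]{DJS}, $\p_\nu w+Hw=O(\eps^2)$ on $F(u_1)$. This gives the bound on $Q$ when $U_0=u_1$. When $U_0=u_2$, changing the domain from $\Omega_{u_1}$ to $\Omega_{u_2}$ adds an error of at most
$$C\eps\int_{\Omega_{u_2}\setminus\Omega_{u_1}}|\nabla\zeta|+C\eps^2\int_{F(u_2)}|\zeta|.$$
The strip has volume $O(\eps)$. The Cauchy--Schwarz and trace inequalities then give the factor $\eps^{3/2}$.

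For (iv), consider a sequence with $e(x,R)\to0$, rescaled to $R=1$. By (i)--(iii), $w/A(x,1)$ subconverges to a positive Jacobi field $f$ on the limit minimizer. By (P5), $f\ge c$ in $B_2(x)$, with $c$ dimensional. Hence there are dimensional $\theta,\eps>0$ such that
$$e(x,R)\le\eps\quad\Longrightarrow\quad e(x,\theta R)\ge\theta^{-1/2}e(x,R),$$
provided $\dist(x,F(U_0))\le\theta R$. Iterate this. Once $e$ exceeds $\eps$, it stays above a positive constant at all smaller scales, by (i). Intermediate radii are handled by (iii).

For (v), any blow-down of $V$ is ordered with $U_0$ and has $0$ in its free boundary. It equals $U_0$ by (P3), so $w=o(|x|)$. Now let $x\in\overline{\Omega_V}$ with $R=|x|$ large. Put $r_1=Re(x,R)^2$ and $r=\dist(x,F(U_0))$. By (iii), $r_1\ge cR^{-C}$. If $r\le r_1$, then $e(x,r_1)\ge c$ by (iv), and $w(x)\ge cr_1$ by (i). If $r>r_1$ and $x\notin\Omega_0$, then $w(x)\ge r$. If $r>r_1$ and $x\in\Omega_0$, then $w(x)\ge cre(x,r)\ge cr_1$ by (iii) and (iv).
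\end{proof}

\end{document}
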